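\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\eps{{\varepsilon}}
\def\ph{{\varphi}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}

\title{Infratype is necessary for the Steinitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The Steinitz theorem says that the sum range of a convergent series in $\R^d$ is an affine subspace. In a Banach space this remains true if the terms are small enough, and many sufficient conditions have been found since the work of M. I. Kadets in 1954. This paper gives a necessary and sufficient one. The theorem holds for all series with $\sum\|x_n\|^p<\infty$ if and only if the space has infratype $p$, and the power may be replaced by any doubling Orlicz function. When the theorem fails, every nonempty finite set is the sum range of such a series. The same construction gives arbitrary finite sum ranges in every Fr\'echet space that is not nuclear.
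\end{abstract}

\section{Introduction}

The {\em sum range} of a series is the set of sums of its convergent rearrangements. If a series $\sum x_n$ in $\R^d$ converges to $s$, then by the theorem of L\'evy and Steinitz
\begin{equation}\label{LS}
{\rm SR}\Big(\sum x_n\Big)=s+\Gamma^\perp .
\end{equation}
Here $\Gamma$ is the set of continuous linear functionals $f$ with $\sum|f(x_n)|<\infty$, and $\Gamma^\perp$ is the intersection of their kernels. Banach asked whether sum ranges in Banach spaces must at least be convex, and Marcinkiewicz showed that they need not be. Since then the subject has developed along two lines, both described in the book \cite{KK}.

The first line looks for counterexamples. M. I. Kadets found a series with exactly two sums, as was proved by Wo\'zniakowski \cite{KW} and Kornilov \cite{Ko}. Wojtaszczyk \cite{W} then obtained every nonempty finite set as a sum range, in every infinite-dimensional Banach space.

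The second line asks how small the terms must be for (\ref{LS}) to survive. M. I. Kadets \cite{K54} showed that $\sum\|x_n\|^{\min(p,2)}<\infty$ suffices in $L_p$. Troyanski \cite{Tr} and Fonf \cite{Fo} gave conditions in terms of the modulus of smoothness. Chobanyan \cite{Ch} and Pecherskii \cite{Pe} gave conditions in terms of random and chosen signs. For $p$-summable norms the most general result is that (\ref{LS}) holds in spaces of infratype $p$; see Ostrovskii \cite{Os} and \cite[Chapter 7]{KK}.

For a general space $X$ these conditions were known to be sharp only up to the critical exponent $p(X)$, the supremum of the types of $X$. By the Maurey--Pisier theorem \cite{MP}, $L_{p(X)}$ is finitely representable in an infinite-dimensional $X$. A theorem of V. M. Kadets \cite[Theorem 7.2.2]{KK} moves counterexamples from there to $X$, and this settles all exponents above $p(X)$. The method says nothing at the critical exponent, because $L_p$ itself satisfies (\ref{LS}) for $p$-summable norms when $p\le2$. As far as I know, no necessary and sufficient condition was available. In this paper we find one, and show that there is nothing between the two lines: where the positive theorem stops, all finite sets appear.

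Call $\ph:[0,\infty)\to[0,\infty)$ a {\em gauge} if it vanishes only at $0$, the function $\ph(t)/t$ is nondecreasing, and $\ph(t)/t^q$ is nonincreasing for some $q>1$. The powers $t^p$, $p\geq1$, are gauges. Every nondegenerate Orlicz function with the $\Delta_2$ condition at zero agrees near zero with a gauge. A Banach space has {\em infratype $\ph$} if there is a constant $C$ such that every finite family in it satisfies
\begin{equation}\label{infra}
\sum_i\ph(\|x_i\|)\le1\quad\Longrightarrow\quad\min_{\theta_i=\pm1}\Big\|\sum_i\theta_ix_i\Big\|\le C .
\end{equation}
For $\ph(t)=t^p$ this is the usual infratype $p$.

\begin{thm}\label{main}
Let $X$ be a Banach space and $\ph$ a gauge.
\begin{enumerate}
\item[(i)] If $X$ has infratype $\ph$, then (\ref{LS}) holds for every convergent series in $X$ with $\sum\ph(\|x_n\|)<\infty$.
\item[(ii)] If $X$ does not have infratype $\ph$, then every nonempty finite subset of $X$ is the sum range of a series with $\sum\ph(\|x_n\|)<\infty$.
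\end{enumerate}
\end{thm}

Part (i) follows by the classical argument, and the new statement is (ii). An infinite-dimensional space has no infratype $p>2$, so (ii) contains the theorem of \cite{W}, which we do not use. Talagrand proved that infratype $p$ is equivalent to type $p$ for $1<p<2$ \cite{T1}, and that there is a space of infratype $2$ which is not of type $2$ \cite{T2}. We thus get the following.

\begin{cor}
For $1<p<2$, all convergent series in $X$ with $\sum\|x_n\|^p<\infty$ have convex sum range if and only if $X$ has type $p$. For $p=2$ this property is equivalent to infratype $2$, and is strictly weaker than type $2$.
\end{cor}

The construction also works in Fr\'echet spaces. Banaszczyk proved that (\ref{LS}) holds for all convergent series in a nuclear Fr\'echet space \cite{B1}, and fails for some series in every other Fr\'echet space \cite{B2}. The failure turns out to be of the same kind as above.

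\begin{thm}\label{frechet}
In a Fr\'echet space that is not nuclear, every nonempty finite set is a sum range. Thus a Fr\'echet space is nuclear if and only if no series in it has exactly two sums.
\end{thm}

From Kadets's example I take the idea of an array of terms which can be summed in several directions. From \cite{W} comes the use of the fact that an almost two-valued sum of independent functions essentially depends on one variable (compare also \cite{FKN}). Those constructions rely on the geometry of $L_p$. Here the geometry enters only through Lemma \ref{extremal}, which applies to any family of vectors that cannot be balanced by signs.

All spaces are over the reals. We write $[k]=\{1,\dots,k\}$. For a finite family of vectors and a seminorm, $\disc(A)$ denotes the least value of the seminorm on the sums $\sum_{i\in A}\pm x_i$. Given weights $m_i$, we put $m(A)=\sum_{i\in A}m_i$. Subspaces of finite codimension are always closed.

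\section{The results of Kadets and Ostrovskii}\label{old}

This section proves part (i) of Theorem \ref{main}. It follows the scheme of \cite{K54}, \cite{Os} and \cite{KK}, and the first lemma is taken from \cite{LSV}. I include the proofs because both lemmas will be needed for the counterexamples, in the form stated here. In the lemmas $\|\cdot\|$ is any seminorm and $(x_i)_{i\in I}$ is a finite family.

\begin{lemma}\label{round}
Suppose $\disc(A)\le D$ for all $A\subset I$. Then for every $t\in[0,1]^I$ there is $\xi\in\{0,1\}^I$ with $\|\sum(\xi_i-t_i)x_i\|\le D$.
\end{lemma}

\begin{proof}
By continuity we may assume that all $t_i$ are multiples of $2^{-h}$, where $h\ge1$. Change each odd multiple by $\pm2^{-h}$, using the best signs for these indices. This moves $\sum t_ix_i$ by at most $2^{-h}D$ and leaves multiples of $2^{-h+1}$ in $[0,1]$. Repeat until all $t_i$ are integers.
\end{proof}

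Call a family with sum $x$ {\em $\delta$-passable} if it has an enumeration $x_1,\dots,x_n$ and there are numbers $0=s_0\le s_1\le\dots\le s_{n+1}=1$ such that
$$\|x_1+\dots+x_j-sx\|\le\delta\qquad\mbox{for $0\le j\le n$ and $s_j\le s\le s_{j+1}$.}$$
So if $x_j$ is added at time $s_j$, the partial sums follow the uniform motion from $0$ to $x$ with error at most $\delta$. Every family is $\delta$-passable with $\delta=\sum\|x_i\|$.

\begin{lemma}\label{order}
Let $0<\alpha<1$ and $K=(1-(13/16)^\alpha)^{-1}$. If $m_i\ge0$ and $\disc(A)\le m(A)^\alpha$ for all $A\subset I$, then the family is $Km(I)^\alpha$-passable.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the empty family being trivial. Let $m=m(I)$. If some $m_i\ge m/4$, add $x_i$ at time $0$ and then pass through the other vectors. The error is at most $m^\alpha+K(3m/4)^\alpha\le Km^\alpha$.

Otherwise split $I$ into two parts, each of weight at least $3m/8$, and choose the best signs on each part. Reversing all signs on a part if necessary, we may assume that at least half of the weight of the first part has the sign $+$, and at least half of the weight of the second has the sign $-$. The resulting sets $I_+$ and $I_-$ both have weight at most $13m/16$. Their sums differ by at most $2m^\alpha$, so each is within $m^\alpha$ of $x/2$. Pass through $I_+$ during $[0,\frac12]$ and through $I_-$ during $[\frac12,1]$. The error is at most $K(13m/16)^\alpha+m^\alpha=Km^\alpha$.
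\end{proof}

For a gauge $\ph$ we put $\alpha=1/q$. The definition gives
\begin{equation}\label{scale}
\ph(\lambda t)\le\max(\lambda,\lambda^q)\,\ph(t)\qquad(\lambda,t\ge0).
\end{equation}
By rescaling, (\ref{infra}) therefore implies
\begin{equation}\label{infra2}
\disc(A)\le C\Big(\sum_{i\in A}\ph(\|x_i\|)\Big)^\alpha\qquad\mbox{whenever }\sum_{i\in A}\ph(\|x_i\|)\le1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The sum range is obviously contained in $s+\Gamma^\perp$. Let $z\in\Gamma^\perp$. We consider only $N$ for which $\sum_{n>N}\ph(\|x_n\|)\le1$, and put $\eps_N=C(\sum_{n>N}\ph(\|x_n\|))^\alpha$.

The vector $v=z+\sum_{n>N}x_n$ lies in the closure of the convex set of finite sums $\sum_{n>N}t_nx_n$ with $t_n\in[0,1]$. Otherwise some functional would satisfy $\sum_{n>N}\max(f(x_n),0)<f(v)$. Since $\sum f(x_n)$ converges, $f$ would belong to $\Gamma$. Then $f(v)=\sum_{n>N}f(x_n)$, which contradicts the inequality.

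By Lemma \ref{round} there is thus a finite set $I\supset[N]$ such that $\sum_{n\in I}x_n$ is within $\eps_N+1/N$ of $s+z$. Choose such sets $I_j$ for numbers $N_j$ with $N_{j+1}>\max I_j$. Enumerate each $I_{j+1}\setminus I_j$ according to Lemma \ref{order}, with the weights $C^q\ph(\|x_n\|)$. The partial sums stay within $K\eps_{N_j}$ of the segment joining the sums over $I_j$ and $I_{j+1}$, so they converge to $s+z$.
\end{proof}

\section{The $r$-point series}\label{series}

Products of finite sets will carry the uniform probability. For a function $t$ on such a product we write $\E t$ for its mean, and $|t|_2$, $|t|_\infty$ for its $L_2$ and supremum norms. For a coordinate $c$ let
$$P_ct=\E(t\mid\omega_c)-\E t .$$
We regard $P_ct$ either as a function on the product or as a function on its $c$-th factor. The $P_c$ are orthogonal projections with mutually orthogonal ranges. On $[k]^r$ we also put $\Delta t=t-\E t-\sum_{\rho=1}^rP_\rho t$.

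Let $X$ be a Fr\'echet space and $\nu$ a continuous seminorm on it. Let $r\geq2$ and $0<\eta<\frac12$. An {\em $\eta$-lock} for $\nu$ consists of an integer $k\ge1/\eta$, a finite family $(y_i)_{i\in I}$ in $X$, and points $\omega^i\in[k]^r$, such that for all $t:[k]^r\to[0,1]$ and $\xi\in\{0,1\}^I$
\begin{equation}\label{lock}
|\Delta t|_\infty\le\eta,\quad\nu\Big(\sum_i(\xi_i-t(\omega^i))y_i\Big)\le1\quad\Longrightarrow\quad\E\,t(1-t)\le5\eta .
\end{equation}
The vectors $y_i$ can only be used whole, and the condition says that they can keep up with $t$ only if most values of $t$ are near $0$ or $1$. The {\em slabs} of the lock are the families $\{y_i:\omega^i_\rho=j\}$ for $\rho\in[r]$ and $j\in[k]$.

We say that $X$ {\em has locks} for $\nu$ if the following holds. For all $r$, $\eta$ and $\eps>0$, every continuous seminorm $\nu'$ and every subspace $Y$ of finite codimension, there is an $\eta$-lock with vectors in $Y$ whose slabs are $\eps$-passable for $\nu'$. A Banach space has {\em $\ph$-small locks} if it has locks for its norm which in addition satisfy $\sum\ph(\|y_i\|)\le\eps$.

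\begin{thm}\label{general}
If $X$ has locks, then every nonempty finite subset of $X$ is a sum range. If $X$ is a Banach space with $\ph$-small locks and $\ph(t)/t\to0$ as $t\to0$, the series can be chosen with $\sum\ph(\|x_n\|)<\infty$.
\end{thm}

In this section we build the series and obtain the required sums. Section \ref{nomore} shows that there are no others.

Write the set as $\{a_1,\dots,a_r\}$ with $r\ge2$, repetitions being allowed. Let $\nu=\nu_1\le\nu_2\le\dots$ be seminorms defining the topology; in the Banach case they are all equal to the norm. Put $\eta_n=4^{-n}$ and $k_0=1$.

Every subspace $Y$ of finite codimension contains subspaces of arbitrarily large finite dimension on which $\nu$ is a norm. Otherwise $Y\cap\ker\nu$ would have finite codimension, and a lock in it with $\eta<1/20$ would violate (\ref{lock}) for $t\equiv\frac12$.

We choose finite-dimensional subspaces $Z_0,Z_1,\dots$ by Mazur's method. Let $Z_0$ be the span of $a_1,\dots,a_r$. Given $Z_0,\dots,Z_{j-1}$, intersect the kernels of finitely many almost norming functionals to get a subspace $Y_j$ of finite codimension with
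$$\nu_i(x)\le(1+2^{-j-1})\nu_i(x+y)\qquad(i\le j,\ x\in Z_0+\dots+Z_{j-1},\ y\in Y_j).$$
We shall take $Z_j\subset Y_j$. Then for any vectors $z_h\in Z_h$
\begin{equation}\label{mazur}
\nu_i(z_0+\dots+z_j)\le2\nu_i(z_0+\dots+z_l)\qquad(l\ge j,\ i\le j+1).
\end{equation}

The space $Z_{2n-1}$ is the span of an $\eta_n$-lock in $Y_{2n-1}$ whose slabs are $2^{-n}$-passable for $\nu_n$. Denote its data by $k_n$, $(y_i)_{i\in I_n}$ and $\omega^i\in[k_n]^r$, with the index sets $I_n$ disjoint. In the $\ph$-small case we also require $\sum_{i\in I_n}\ph(\|y_i\|)\le2^{-n}$.

To describe $Z_{2n}$ we introduce variables. Those of {\em generation $n$} are:
\begin{itemize}
\item the numbers $\xi_i\in\{0,1\}$ for $i\in I_n$;
\item the values of a function $t_n:[k_n]^r\to[0,1]$;
\item for each $\sigma\in[r]$, the values of a function $u_n^\sigma:[k_{n-1}]\times[k_n]^r\to[0,1]$, whose coordinates are numbered $0,1,\dots,r$.
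\end{itemize}
Let $D_n$ be the vector that lists all values of the functions
\begin{equation}\label{defect}
\Delta t_n,\qquad P_0u_{n+1}^\sigma-P_\sigma t_n\quad(\sigma\in[r]),\qquad P_\rho u_n^\sigma-P_\rho t_n\quad(\rho,\sigma\in[r],\ \rho\ne\sigma).
\end{equation}
The first of these is a function on $[k_n]^r$ and the others are functions on $[k_n]$. So $D_n$ lies in a space $\R^{N_n}$ determined by $k_n$ and $r$. Choose a linear map $L_n:\R^{N_n}\to Y_{2n}$ with $\nu(L_nz)\ge|z|_\infty/\eta_n$ for all $z$, and let $Z_{2n}$ be its range.

When only finitely many variables are nonzero, put $S=\sum_{j\ge0}z_j$, where
\begin{equation}\label{state}
\begin{gathered}
z_0=\sum_{\sigma=1}^rc_\sigma a_\sigma,\qquad c_\sigma=\sum_{n\ge1}(\E u_n^\sigma-\E t_n),\\
z_{2n-1}=\sum_{i\in I_n}(\xi_i-t_n(\omega^i))y_i,\qquad z_{2n}=L_nD_n .
\end{gathered}
\end{equation}
For $j\geq1$ the vector $z_j$ depends on finitely many variables, and vanishes when all of them are equal to $1$. The expression $S$ is linear in the variables, and each variable has a well-defined coefficient in $X$.

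The terms of our series are as follows. The variable $\xi_i$ contributes one term, its coefficient $y_i$. Each of the other variables, with coefficient $v$, contributes $M$ copies of $v/M$. The integers $M$ depend on the variable, and are so large that, summing over these variables in generation $n$,
\begin{equation}\label{fine}
\sum\nu_n(v/M)\le2^{-n}.
\end{equation}
In the $\ph$-small case we also require $\sum M\ph(\|v\|/M)\le2^{-n}$, which is possible because $\ph(t)=o(t)$. The whole series then satisfies $\sum\ph(\|x_n\|)\le2$.

Given a finite set of terms, let the value of each variable be the fraction of its terms that belong to the set. The sum of the set is then exactly $S$. Along any rearrangement every variable increases from $0$ and eventually equals $1$. We refer to the index of a partial sum as a {\em moment}.

\begin{prop}\label{attain}
For each $\rho\in[r]$ some arrangement of these terms converges to $a_\rho$.
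\end{prop}

\begin{proof}
First use all terms of $u_1^\rho$. Then perform stages $n=1,2,\dots$, each consisting of steps $j=1,\dots,k_n$. In step $j$ of stage $n$ a parameter $s$ runs from $0$ to $1$, and we give the value $s$ to the variables
$$t_n(\omega)\ \mbox{ with }\omega_\rho=j,\qquad u_{n+1}^\rho(\omega)\ \mbox{ with }\omega_0=j,\qquad u_n^\sigma(\omega)\ \mbox{ with }\omega_\rho=j,\ \sigma\ne\rho .$$
Meanwhile we add the vectors of the slab $\{y_i:i\in I_n,\ \omega^i_\rho=j\}$ at the times given by its passability. Every variable is raised to $1$ exactly once.

Suppose for now that the variables can take the value $s$ exactly. During stage $n$ the functions $t_n$, $u_{n+1}^\rho$ and $u_n^\sigma$ for $\sigma\ne\rho$ are one and the same function of a single coordinate. This is coordinate $0$ for $u_{n+1}^\rho$ and coordinate $\rho$ for the rest. All other functions $t_m$, $u_m^\sigma$ are identically $0$ or $1$. Inspecting (\ref{defect}) for $n-1$, $n$ and $n+1$, we see that every $D_m$ vanishes. Also $c_\rho=1$ and $c_\sigma=0$ for $\sigma\ne\rho$. Finally $\xi_i=t_m(\omega^i)$ outside the current slab. Hence $\nu_n(S-a_\rho)\le2^{-n}$.

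In reality we use the $h$-th of the $M$ terms of a variable at time $s=h/M$, ordering simultaneous terms arbitrarily (within a slab we keep its enumeration). Each moving variable is then within $1/M$ of $s$. By (\ref{fine}) this changes $S$ by at most $2^{-n}+2^{-n-1}$ in $\nu_n$. So the partial sums converge to $a_\rho$.
\end{proof}

\section{Auxiliary lemmas}

We now show that a space without infratype $\ph$ has $\ph$-small locks. A lock needs two opposite estimates: combinations of the $y_i$ must be large, and yet small subfamilies must be easy to balance. The failure of infratype gives only a lower bound for sums with all coefficients $\pm1$. The next lemma obtains both estimates from it by passing to an extremal configuration.

\begin{lemma}\label{extremal}
Let $\|\cdot\|$ be a seminorm and $(x_i)_{i\in I}$ a finite family with $D=\disc(I)>0$. Let $0<\alpha<1$, and let $\mu_i>0$ satisfy $\sum\mu_i\le1$. Then there are numbers $w_i\in[0,1]$, not all zero, a number $G\ge D(\sum\mu_iw_i)^\alpha$, and weights $m_i\ge0$ with $\sum m_i=1$, such that the vectors $y_i=w_ix_i/G$ satisfy
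\begin{align}
\Big\|\sum_id_iy_i\Big\|&\ge\frac\alpha8\sum_im_id_i^2&&\mbox{for all }d\in[-1,1]^I,\label{lower}\\
\min_\pm\Big\|\sum_{i\in A}\pm y_i\Big\|&\le m(A)^\alpha&&\mbox{for all }A\subset I.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
On the compact set of pairs $u,v\in[0,\infty)^I$ with $u_i+v_i\le2$ define
$$G(u,v)=\min\Big\{\Big\|\sum c_ix_i\Big\|:c_i\in\{-u_i,v_i\}\Big\},\qquad\Psi(u,v)=\sum\mu_i\sqrt{u_iv_i}.$$
We have $G(u,v)\le\sum\min(u_i,v_i)\|x_i\|$, which is at most a constant multiple of $\Psi(u,v)$. As $\alpha<1$, the ratio $G/\Psi^\alpha$ is continuous if we define it as $0$ where $\Psi=0$. Let $R$ be its maximum. Taking all $u_i=v_i=1$ shows that $R\ge D$.

Fix a point $(u,v)$ where the maximum is attained, and let $G$ and $\Psi$ be the values there. Thus $G=R\Psi^\alpha>0$. Put
$$w_i=\min(u_i,v_i),\qquad m_i=\mu_i\sqrt{u_iv_i}/\Psi .$$
Then $\mu_iw_i\le m_i\Psi$, which gives the stated bound on $G$.

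To get (\ref{upper}), apply the inequality $G(u',v')\le R\Psi(u',v')^\alpha$ with $u_i'=v_i'=w_i$ on $A$ and $u_i'=v_i'=0$ elsewhere. It gives $\min\|\sum_{i\in A}\pm w_ix_i\|\le R(m(A)\Psi)^\alpha=Gm(A)^\alpha$.

To get (\ref{lower}), put $h_i=d_iw_i$ and consider the two admissible points $(u\pm h,v\mp h)$. If $w_i>0$, the numbers $\beta=h_i/u_i$ and $\gamma=h_i/v_i$ lie in $[-1,1]$, have the same sign, and one of them equals $d_i$. Therefore
\begin{multline*}
\left(\frac{\sqrt{(1+\beta)(1-\gamma)}+\sqrt{(1-\beta)(1+\gamma)}}2\right)^2
=\frac{1-\beta\gamma+\sqrt{(1-\beta^2)(1-\gamma^2)}}2\\
\le1-\frac{(\beta+\gamma)^2}4\le\Big(1-\frac{d_i^2}8\Big)^2 .
\end{multline*}
So the average of the values of $\Psi$ at the two points is at most $\Psi(1-Q)$, where $Q=\frac18\sum m_id_i^2$. At one of them, then, the function $G$ is at most $R\Psi^\alpha(1-Q)^\alpha\le G(1-\alpha Q)$. On the other hand, the sums competing in the definition of $G$ at that point are those at $(u,v)$ translated by $\mp\sum h_ix_i$. Hence $G\le G(1-\alpha Q)+\|\sum h_ix_i\|$, which is (\ref{lower}).
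\end{proof}

We shall use the following remark twice. If $\sum m_i=1$ and all $m_i\le1/(2N)$, the indices can be divided into $N$ groups with weights between $1/(2N)$ and $3/(2N)$. It suffices to group them according to which of the intervals $[0,\frac1N],(\frac1N,\frac2N],\dots$ contains $m_1+\dots+m_i$.

\begin{lemma}\label{codim}
Suppose the Banach space $X$ does not have infratype $\ph$, and let $\alpha=1/q$. For every $\delta>0$, every subspace $Y$ of finite codimension contains a finite family $(y_i)$, with weights of total $1$, which satisfies (\ref{lower}), (\ref{upper}),
$$\sum\ph(\|y_i\|)\le\delta\qquad\mbox{and}\qquad\max m_i\le\delta .$$
\end{lemma}

\begin{proof}
First let $Y=X$. Take nonzero vectors $x_i$ with $\sum\ph(\|x_i\|)\le1$ and $D=\disc(I)\geq1$ as large as we please. Apply Lemma \ref{extremal} with $\mu_i=\ph(\|x_i\|)$. Let $\beta=\sum\mu_iw_i\le1$. Since $G\ge D\beta^\alpha$, inequality (\ref{scale}) gives
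$$\sum\ph(\|y_i\|)\le\beta\max(G^{-1},G^{-q})\le\max(\beta^{1-\alpha}D^{-1},D^{-q})\le1/D .$$
In particular $\max\|y_i\|\to0$ as $D\to\infty$. By (\ref{lower}) we have $m_i\le8\|y_i\|/\alpha$, so the weights tend to $0$ as well.

It remains to show that $Y$ does not have infratype $\ph$, since the first part then applies to $Y$. Suppose it does. Let $P$ be a bounded projection onto $Y$, with kernel of dimension $h$. Take a family in $X$ as in the first part, with $\delta$ small, and divide it into $h+1$ groups of weight at least $1/(2h+2)$. By (\ref{infra2}) in $Y$, the $j$-th group has a signed sum $b_j$ with $\|Pb_j\|\le C'\delta^\alpha$, where $C'$ does not depend on $\delta$. The vectors $b_j-Pb_j$ are linearly dependent, so $\sum\lambda_jb_j=\sum\lambda_jPb_j$ for some numbers with $\max|\lambda_j|=1$. Now (\ref{lower}) yields
$$\frac\alpha{16(h+1)}\le\Big\|\sum\lambda_jb_j\Big\|\le(h+1)C'\delta^\alpha,$$
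which is false for small $\delta$.
\end{proof}

\begin{lemma}\label{locks}
If a Banach space does not have infratype $\ph$, then it has $\ph$-small locks, and $\ph(t)/t\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
If the monotone function $\ph(t)/t$ had a positive limit at $0$, then (\ref{infra}) would follow from the triangle inequality.

Let $r,\eta,\eps$ and $Y$ be given. It is enough to treat the case where $\nu'$ is the norm. Put $\Lambda=16/(\alpha\eta^2)$, and choose $k\ge1/\eta$ with $\Lambda K(2/k)^\alpha\le\eps$. Take the family from Lemma \ref{codim} with $\delta\le\min(\eps\Lambda^{-q},k^{-r}/2)$. Divide it into $k^r$ groups with weights between $k^{-r}/2$ and $3k^{-r}/2$. Label the groups by the points of $[k]^r$, and let $\omega^i$ be the label of the group containing $i$.

We claim that the vectors $\Lambda y_i$ form the required lock. By (\ref{scale}) we have $\sum\ph(\|\Lambda y_i\|)\le\eps$. Each slab has weight at most $2/k$, so it is $\eps$-passable by (\ref{upper}) and Lemma \ref{order}. Finally $|\xi-t|\ge t(1-t)$ for $\xi\in\{0,1\}$ and $t\in[0,1]$. So (\ref{lower}) gives
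$$\Big\|\sum_i(\xi_i-t(\omega^i))\Lambda y_i\Big\|\ge\frac{\Lambda\alpha}{16}\,\E\,t^2(1-t)^2\ge\eta^{-2}\big(\E\,t(1-t)\big)^2,$$
and (\ref{lock}) follows.
\end{proof}

\section{No other points}\label{nomore}

We return to the series of Section \ref{series}. Theorem \ref{general} follows from Proposition \ref{attain} and the next statement.

\begin{prop}
Every convergent rearrangement of the series has its sum in $\{a_1,\dots,a_r\}$.
\end{prop}

The plan is to show that each $t_n$, with $n$ large, is filled essentially along one coordinate $\rho_n$, and that this forces $r$ of the functions $u$ to be filled together with it. No function $u$ can be filled together with both $t_{n-1}$ and $t_n$, and this will give $\rho_{n-1}=\rho_n$.

\begin{proof}
Fix a convergent rearrangement, with partial sums $S(T)$. Choose $T_0$ such that $\nu(S(T)-S(T_0))\le\frac14$ for $T\ge T_0$. For all large $j$ the vector $z_j$ is zero up to the moment $T_0$. Applying (\ref{mazur}) with $i=1$ to $S(T)-S(T_0)$, we get $\nu(z_j)\le1$ at all later moments. Thus for all large $n$, {\em at every moment},
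\begin{equation}\label{always}
|D_n|_\infty\le\eta_n\qquad\mbox{and}\qquad\E\,t_n(1-t_n)\le5\eta_n .
\end{equation}
The second inequality comes from (\ref{lock}). From now on $n$ is large and $\eta=\eta_n$.

\medskip\noindent{\em The choice of a coordinate.}
Let $T_n$ be the first moment at which $\E t_n\ge\frac12$, and let $t$ be the function $t_n$ at that moment. One term changes $\E t_n$ by at most $k_n^{-r}\le\eta$. Hence the variance of $t$ is
$$\E t\,(1-\E t)-\E\,t(1-t)\ge\tfrac14-\eta^2-5\eta .$$
Since $|\Delta t|_\infty\le\eta$, it follows that $\sum_\rho|P_\rho t|_2^2\ge\frac14-6\eta$.

Write $\osc g=\max g-\min g$. The functions $P_\rho t$ depend on different coordinates, so their oscillations add up to that of $t-\Delta t$, which is at most $1+2\eta$. A function of mean zero satisfies $|g|_2\le\frac12\osc g$. Therefore $\sum_\rho|P_\rho t|_2\le\frac12+\eta$. Comparing the two sums we find a coordinate $\rho_n$ with
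\begin{equation}\label{dict}
|P_{\rho_n}t|_2\ge\frac{1/4-6\eta}{1/2+\eta}\ge\frac12-13\eta .
\end{equation}

Call the functions $u_{n+1}^{\rho_n}$ and $u_n^\sigma$, $\sigma\ne\rho_n$, the {\em partners} of $t_n$. For a partner $u$ let $c=0$ in the first case and $c=\rho_n$ in the second. By (\ref{defect}) and (\ref{always}), at every moment
\begin{equation}\label{link}
|P_cu-P_{\rho_n}t_n|_\infty\le\eta .
\end{equation}

\medskip\noindent{\em Partners move together.}
We claim that at every moment each partner $u$ of $t_n$ satisfies
\begin{equation}\label{sync}
|\E u-\E t_n|\le29\eta .
\end{equation}
Let $\bar t=P_{\rho_n}t_n+\E t_n$ and $\bar u=P_cu+\E u$. These are functions from $[k_n]$ to $[0,1]$, and they do not decrease with time. At the moment $T_n$, by (\ref{dict}), there are $j_0,j_1$ with $\bar t(j_1)-\bar t(j_0)\ge1-26\eta$. By (\ref{link}), also $\bar u(j_1)-\bar u(j_0)\ge1-28\eta$. So $\bar t(j_0)$ and $\bar u(j_0)$ lie in $[0,28\eta]$ up to the moment $T_n$, while $\bar t(j_1)$ and $\bar u(j_1)$ lie in $[1-28\eta,1]$ from that moment on. Evaluating (\ref{link}) at $j_0$ or $j_1$ accordingly gives (\ref{sync}).

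\medskip\noindent{\em The coordinate does not change.}
Suppose $\sigma=\rho_{n-1}\ne\rho_n$. Then $u_n^\sigma$ is a partner of both $t_{n-1}$ and $t_n$. Let $u'$ and $u''$ be this function at the moments $T_{n-1}$ and $T_n$, and put $\delta=\sqrt{14\eta_{n-1}}$. By (\ref{dict}) and (\ref{link}),
$$|P_0u'|_2\ge\tfrac12-\delta^2\qquad\mbox{and}\qquad|P_{\rho_n}u''|_2\ge\tfrac12-\delta^2 .$$
Any function $u$ with values in $[0,1]$ satisfies
$$(\E u-\tfrac12)^2+\sum_c|P_cu|_2^2\le\E(u-\tfrac12)^2\le\tfrac14 .$$
Consequently $\E u'$ and $\E u''$ are within $\delta$ of $\frac12$, and $|P_0u''|_2\le\delta$. One of $u',u''$ dominates the other pointwise, so
$$|u'-u''|_2^2\le\E|u'-u''|=|\E u'-\E u''|\le2\delta .$$
This gives $\frac12-\delta^2\le|P_0u'|_2\le\delta+\sqrt{2\delta}$, which is false for large $n$. Thus $\rho_n$ has the same value $\rho$ for all large $n$.

\medskip\noindent{\em The sum.}
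At every moment
$$c_\rho=\E u_1^\rho+\sum_n(\E u_{n+1}^\rho-\E t_n),\qquad c_\sigma=\sum_n(\E u_n^\sigma-\E t_n)\quad(\sigma\ne\rho).$$
Each bracket is eventually zero. For large $n$ it is bounded by $29\eta_n$ at all moments, by (\ref{sync}). Hence $c_\rho\to1$ and $c_\sigma\to0$, that is, $z_0\to a_\rho$.

It follows that the sequence $W(T)=S(T)-z_0(T)$ converges. Fix $i$ and $T$. Then $W(T)\in Z_1+\dots+Z_j$ for some $j\ge i$, and at all sufficiently late moments $T'$ the vectors $z_1,\dots,z_j$ vanish. By (\ref{mazur}) we get $\nu_i(W(T))\le2\nu_i(W(T)-W(T'))$. As $W$ is a Cauchy sequence, $W(T)\to0$. So the sum of the rearrangement is $a_\rho$.
\end{proof}

Part (ii) of Theorem \ref{main} now follows from Lemma \ref{locks} and Theorem \ref{general}.

\section{More spaces}

To prove Theorem \ref{frechet} we need locks in a Fr\'echet space that is not nuclear. The slabs must now be passable in a stronger seminorm than the one appearing in (\ref{lock}), so Lemma \ref{order} is of no use. We shall instead make the slabs contain very few vectors. First we need badly balanced families. The volume argument which provides them is modelled on Banaszczyk's \cite{B2}.

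\begin{lemma}\label{volume}
A Fr\'echet space that is not nuclear has a continuous seminorm $\nu$ with the following property. For every continuous seminorm $\nu'$ and every subspace $Y$ of finite codimension there are arbitrarily large $n$ and vectors $x_1,\dots,x_n\in Y$ with $\nu'(x_i)\le1$ and $\min\nu(\sum\pm x_i)\ge n^{1/4}$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $\nu$ there are $\nu'\ge\nu$, $Y$ and $C$ such that, for every $n$, any $n$ vectors of $Y$ with $\nu'(x_i)\le1$ have a signed sum with $\nu(\sum\pm x_i)\le Cn^{1/4}$.

Let $E\subset Y$ be an $n$-dimensional subspace on which $\nu$ is a norm, and let $B$ and $B'$ be the unit balls of $\nu$ and $\nu'$ in $E$. Choose coordinates in which the ellipsoid of least volume containing $B'$ is the Euclidean ball. Then $\vol B'\le(2\pi e/n)^{n/2}$. The Dvoretzky--Rogers lemma gives $x_1,\dots,x_n\in B'$ with $|\det(x_i)|\ge(n!/n^n)^{1/2}\ge e^{-n/2}$. By Lemma \ref{round}, the translates of $Cn^{1/4}B$ by the lattice generated by the $x_i$ cover $E$. Hence $|\det(x_i)|\le(Cn^{1/4})^n\vol B$, and so
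$$(\vol B'/\vol B)^{1/n}\le C'n^{-1/4}.$$
Apply this along a chain of twelve successively larger seminorms and intersect the subspaces. We find that for each $\nu$ there are $\nu'\geq\nu$, $Y$ and $C$ with
\begin{equation}\label{vol}
(\vol B'/\vol B)^{1/n}\le Cn^{-3}
\end{equation}
for all $E\subset Y$ as above. Enlarging $\nu'$, we may assume that $Y$ is defined by $\nu'$-continuous functionals.

We claim that for each $n$ there are fewer than $n$ functionals, dominated by $\nu$, on whose common kernel in $Y$ we have $\nu\le Cn^{-2}\nu'$. Otherwise we can choose successively $x_1,\dots,x_n\in Y$ and functionals $|f_i|\le\nu$ with
$$\nu'(x_i)=1,\qquad f_i(x_i)=\nu(x_i)>Cn^{-2},\qquad f_j(x_i)=0\quad(j<i).$$
Then $\nu$ is a norm on the span $E$ of the $x_i$. In the coordinates given by this basis, $\vol B'\ge2^n/n!$ and $\vol B<2^n(Cn^{-2})^{-n}$. This contradicts (\ref{vol}).

Thus the canonical operator between the Banach spaces associated with $\nu'$ and $\nu$ has Gelfand numbers $O(n^{-2})$. Approximation numbers exceed Gelfand numbers by a factor $O(\sqrt n)$ at most, and an operator with summable approximation numbers is nuclear (see \cite{Pi} for both facts). As $\nu$ was arbitrary, the space is nuclear, a contradiction.
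\end{proof}

\begin{proof}[Proof of Theorem \ref{frechet}]
The second sentence follows from the first and from \cite{B1}. By Theorem \ref{general} it suffices to show that the space has locks for the seminorm $\nu$ of Lemma \ref{volume}. Fix $r,\eta,\eps$, $Y$ and $\nu'\ge\nu$, and take $x_1,\dots,x_n$ from that lemma with $n$ large.

Apply Lemma \ref{extremal} to the seminorm $\nu$, with $\mu_i=1/n$ and $\alpha=1/8$. We have $G\ge n^{1/4}(w_i/n)^{1/8}$ for each $i$. So $\nu'(y_i)\le n^{-1/8}$, and by (\ref{lower}) also $m_i\le64n^{-1/8}$.

Let $\ell=\lceil\log_2n\rceil+2$. The weights smaller than $1/(2n)$ add up to at most $\frac12$, and the others lie in at most $\ell$ dyadic intervals. Hence there is a set $J$ with $m(J)\ge1/(2\ell)$ on which the weights differ by a factor of at most $2$. In particular $|J|\ge n^{1/8}/(128\ell)$. Put
$$h=\ell^2,\qquad k=\lfloor|J|/h^r\rfloor,\qquad N=kh^r .$$
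For large $n$ we have $k\ge1/\eta$ and $N\ge|J|/2$. Keep only $N$ indices from $J$. Their weights are at least $1/(8\ell N)$, so
\begin{equation}\label{equal}
\nu\Big(\sum d_iy_i\Big)\ge\frac1{512\ell}\cdot\frac1N\sum d_i^2\qquad(|d_i|\le1).
\end{equation}

We place these indices on a sparse subset of $[k]^r$, using a random Cayley graph as in \cite{AR}. Identify $[k]$ with $\Z/k\Z$ and let $\theta=\sqrt{\eta/2}/r$. There are $s_1,\dots,s_h\in\Z/k\Z$ with
$$\Big|\frac1h\sum_{j=1}^h\chi(s_j)\Big|\le\theta\qquad\mbox{for every nontrivial character }\chi .$$
Indeed, by Hoeffding's inequality a random choice fails with probability at most $4ke^{-\theta^2h/4}$. This is less than $1$ for large $n$, since $k\le n$. Label the $N$ indices by the tuples $(x,j_1,\dots,j_r)\in\Z/k\Z\times[h]^r$, and attach to such an index the point $\omega^i=(x+s_{j_1},\dots,x+s_{j_r})$.

We show that the vectors $\Lambda y_i$, where $\Lambda=2048\ell/\eta^2$, form the required lock. Each slab consists of $h^r$ vectors, so it is $\Lambda h^rn^{-1/8}$-passable for $\nu'$. This number is less than $\eps$ for large $n$.

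Let $t$ and $\xi$ satisfy the assumptions in (\ref{lock}). Write $\tilde\E$ for the average over the $N$ points $\omega^i$, and put $F(t)=t(1-t)$. By (\ref{equal}) the average of $(\xi_i-t(\omega^i))^2$ is at most $\eta^2/4$, so $\tilde\E F(t)\le\eta/2$. The function $t'=t-\Delta t=\E t+\sum_\rho P_\rho t$ satisfies $|F(t)-F(t')|\le2\eta$ everywhere. Under $\tilde\E$ each coordinate is uniformly distributed. For $\rho\ne\sigma$, Parseval's identity and the choice of the $s_j$ give $|\tilde\E(P_\rho t\cdot P_\sigma t)|\le\theta^2$. Expanding the square in $F(t')$, we get
$$|\E F(t')-\tilde\E F(t')|\le r^2\theta^2=\eta/2 .$$
Altogether $\E F(t)\le\eta/2+4\eta+\eta/2=5\eta$, as required.
\end{proof}

The doubling property of $\ph$ was used in both parts of Theorem \ref{main}. I do not know whether a similar criterion holds without it, or for conditions of the form $\|x_n\|\le b_n$ with an arbitrary sequence $b_n$.

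\end{document}
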